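# A short proof of the structure theorem for Wenzl's $q$-Brauer algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wenzl proved that his $q$-Brauer algebra has an explicit basis indexed by Brauer diagrams, and that generically it has the same matrix blocks and restriction rules as the Brauer algebra. We give a short, elementary proof. Spanning follows from three products and a sorting argument. Linear independence follows from the action on tensor space, where a braid identity replaces the long $R$-matrix computation for the four-strand relation.

## 1. Introduction

### The theorem

Let $R=\mathbb Z[q^{\pm1},\delta]$ and $r=1+(q-1)\delta$. Put $A_0=A_1=R$. For $n\ge2$, let $A_n$ be the $R$-algebra with generators $g_1,\dots,g_{n-1},e$ and the following relations. Throughout, formulas and terms involving nonexistent generators are omitted.

- **(H)** $g_i^2=(q-1)g_i+q$, $\ g_ig_{i+1}g_i=g_{i+1}g_ig_{i+1}$, and $g_ig_j=g_jg_i$ for $|i-j|>1$.
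- **(E1)** $e^2=\delta e$.
- **(E2)** $g_1e=eg_1=qe$, $\ eg_2e=re$, and $g_ie=eg_i$ for $i\ge3$.
- **(E3)** $t\,(ete)=ete=(ete)\,t$, where $t=g_2g_3g_1^{-1}g_2^{-1}$.

Here $g_i^{-1}=q^{-1}g_i+q^{-1}-1$. These are the relations of [W1, §3.1]. The further relation $eg_2^{-1}e=q^{-1}e$ listed there follows from (E1) and (E2). The relation $g_1e=qe$ is not displayed there, but it is part of the definition: see [W1, Remark 3.1 and §3.5], [CS] and [RSS].

Define
$$c_m=(g_2g_3\cdots g_{m+1})(g_1^{-1}g_2^{-1}\cdots g_m^{-1}),\qquad e_{(0)}=1,\qquad e_{(k+1)}=e\,c_{2k}\,e_{(k)},$$
with $c_0=1$. For $w\in S_n$, let $g_w$ be the product of the $g_i$ along a reduced word for $w$ in the transpositions $s_i=(i,i+1)$.

Let $D_n$ be the Brauer algebra over $\mathbb Z[\delta]$. Its basis consists of the $(2n-1)!!$ *diagrams*, that is, perfect matchings of $n$ top and $n$ bottom vertices. The product $ab$ stacks $a$ above $b$ and replaces each closed loop by $\delta$. A permutation $w$ joins bottom vertex $j$ to top vertex $w(j)$. Let $\varepsilon_k$ have the arcs $\{1,2\},\dots,\{2k-1,2k\}$ in both rows and vertical edges elsewhere.

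For a diagram $d$ with $k$ top arcs, choose $u,w\in S_n$ with $d=u\varepsilon_kw^{-1}$ and $\ell(u)+\ell(w)$ minimal. Put
$$g_d=g_u\,e_{(k)}\,g_{w^{-1}}.$$

**Theorem.**

**(a)** *The elements $g_d$ do not depend on the choices, and they form an $R$-basis of $A_n$.*

**(b)** *They remain a basis after any base change. In particular, they form a basis of Wenzl's $Br_n(r,q)$ over $\mathbb Z[q^{\pm1},r^{\pm1},\frac{r-1}{q-1}]=R[r^{-1}]$. For every $N\in\mathbb Z$ they form a basis of $Br_n(N)$ over $\mathbb Z[q^{\pm1}]$, where $\delta=[N]=\frac{q^N-1}{q-1}$.*

**(c)** *Over $K=\mathbb Q(q,r)$, the algebra $KA_n$ is a direct sum of full matrix algebras of the same sizes as for the generic Brauer algebra. Its simple modules $M_{n,\lambda}$ are indexed by the partitions of $n,n-2,n-4,\dots$. The restriction of $M_{n,\lambda}$ to $KA_{n-1}$ is $\bigoplus_\mu M_{n-1,\mu}$, where $\mu$ is obtained from $\lambda$ by removing a box or, if $|\lambda|<n$, by adding one.*

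This contains all of Wenzl's structure theorem [W1, Theorem 3.8 and Remark 3.9]. The results on Markov traces and special parameters in [W1, §§4–5] build on that theorem and are not treated here.

### Earlier proofs

Wenzl proves spanning through a list of identities for the $e_{(k)}$ and an analysis of the products $e_{(j)}g_we_{(k)}$ [W1, Lemmas 1.5, 3.3, 3.4]. For independence he constructs Hecke modules $V_n^{(k)}$ from a length formula for diagrams, defines $e$ on them piece by piece, and checks (E3) by cases. Nguyen [Ng] developed this basis into a cellular structure. The later papers [CS], [RSS] and [GW] use the basis theorem as an input.

Salmasian, Savage and Shen [SSS, §7] give a different route. They prove a basis theorem for their disoriented skein category, using diagram straightening and functors to modules over iquantum groups. They transfer it to the $q$-Brauer category of [ST] by an equivalence of module categories.

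The action on tensor space is due to Molev [M, Theorem 4.2], whose verification of the four-strand relation takes several pages of $R$-matrix calculation. Wenzl [W2, Proposition 2.1] derives (E3) for this action from Molev's formulas. Proving independence by specialising such an action is a standard strategy, used for example in [Bru] and [SSS].

### What is new

The contribution is the proof, which needs no modules $V_n^{(k)}$, length formula, skein category or quantum group. There are three simplifications.

1. A shift $\phi:A_{n-2}\to A_n$, a product formula for $e_{(k)}$, and a description of $eA_ne$ appear in [W1, Lemmas 4.1 and 5.2] and [RSS, §§2–3]. There the description of $eA_ne$ is deduced from the basis theorem. We reverse the order and obtain it directly from the three products $e^2$, $eg_2e$ and $ete$. It then replaces the analysis of $e_{(j)}g_we_{(k)}$.
2. A single sorting argument finishes the proof of spanning and handles every choice of minimal expression for $d$.
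3. We verify (E3) on tensor space using a two-term calculation and a braid identity. None of Molev's calculations is used.

The proof of (a) inverts neither $r$ nor $\delta$. In (c) we also prove splitting over $\mathbb Q(q,r)$ itself, which a discriminant argument alone does not give.

### Standard facts used

Only (F1) and (F2) are needed for (a) and (b).

**(F1)** [GP, Chapters 2 and 4] The $g_w$ span the subalgebra $H_n\subseteq A_n$ generated by the $g_i$. A non-reduced word of length $m$ in the $g_i$ is a linear combination of $g_w$ with $\ell(w)<m$. If $z$ is the shortest element of a double coset of a standard parabolic subgroup $W\subseteq S_n$, then every element of $WzW$ can be written $xzy$ with $x,y\in W$ and lengths adding.

**(F2)** [J] Jimbo's operator $G$, written out in §4, satisfies (H) when placed on adjacent tensor factors.

**(F3)** [W0], [GL], [GP] The Brauer algebra over $\mathbb Q(\delta)$ is split semisimple, with the labels and restriction rule stated in (c). The Hecke algebra of $S_n$ over $\mathbb Q(q)$ is split semisimple, and its Specht modules specialise to those of $S_n$. Here *split* means that every simple module has only scalar endomorphisms.

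**(F4)** (Tits' deformation theorem [GP, Theorem 7.4.6].) Let $A$ be an algebra, free of finite rank over an integrally closed domain $R$ with fraction field $K$. Let $\theta:R\to F$ be a homomorphism, where $F$ is the fraction field of $\theta(R)$. Suppose $KA$ is split and $FA$ is split semisimple. Then $KA$ is semisimple, its irreducible characters are $R$-valued on $A$, and applying $\theta$ maps them bijectively to those of $FA$.

## 2. The shift

Put $t_i=g_{2i}g_{2i+1}g_{2i-1}^{-1}g_{2i}^{-1}$, so that $t_1=t$. Commuting distant generators gives
$$c_m=(g_2g_1^{-1})(g_3g_2^{-1})\cdots(g_{m+1}g_m^{-1}),\qquad c_{2k}=t_1\cdots t_k. \tag{1}$$
Let $1\le i<m$. By the braid relations, conjugation by $g_1^{-1}\cdots g_m^{-1}$ sends $g_i$ to $g_{i+1}$, and conjugation by $g_2\cdots g_{m+1}$ sends $g_{i+1}$ to $g_{i+2}$. Thus $c_mg_ic_m^{-1}=g_{i+2}$.

For $m\le n$ there is a natural homomorphism $A_m\to A_n$, which we suppress from the notation and do not assume injective. Its image commutes with $g_j$ for $j>m$. For $n\ge2$ define the homomorphism
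$$\phi:A_{n-2}\to A_n,\qquad \phi(x)=c_{n-2}\,x\,c_{n-2}^{-1},$$
and let $B$ be its image. By (1), $\phi(x)=c_mxc_m^{-1}$ whenever $x$ comes from $A_m$ with $m\le n-2$. In particular,
$$\phi(g_i)=g_{i+2},\qquad \phi(e)=tet^{-1}.$$

**Lemma 1.** *The element $e$ commutes with $B$. If $n\ge4$, then $e\phi(e)=ete$.*

*Proof.* By (E2), $e$ commutes with each $\phi(g_i)$, so only $\phi(e)$ needs attention. We have
$$t-t^{-1}=g_2(g_3g_1^{-1}-g_1g_3^{-1})g_2^{-1}=(q^{-1}-1)\,g_2(g_3-g_1)g_2^{-1}.$$
For $j=1,3$, the generator $g_j$ commutes with $e$, so
$$e\,g_2g_jg_2^{-1}e=e\,g_j^{-1}g_2g_j\,e=re.$$
Hence $et^{-1}e=ete$. Now (E3) gives
$$e\phi(e)=(ete)t^{-1}=ete=t(et^{-1}e)=\phi(e)e.\qquad\square$$

**Lemma 2.** *For $1\le k\le n/2$ we have $e_{(k)}=e\,\phi(e_{(k-1)})$ and*
$$g_{2i-1}e_{(k)}=e_{(k)}g_{2i-1}=qe_{(k)}\quad(i\le k),\qquad t_ie_{(k)}=e_{(k)}t_i=e_{(k)}\quad(i<k). \tag{2}$$

*Proof.* We use induction on $k$, for all $n$ at once. The case $k=1$ is clear. Let $k\ge2$ and $f=e\,\phi(e_{(k-1)})$.

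Apply $\phi$ to (2) for $e_{(k-1)}$ and multiply by $e$, which commutes with $B$. This proves (2), with $f$ in place of $e_{(k)}$, for $i\ge2$.

By induction and Lemma 1, $e_{(k-1)}=ey=ye$ with $y=\phi(e_{(k-2)})\in A_{n-2}$. Hence $f=(ete)\phi(y)=\phi(y)(ete)$, and the case $i=1$ follows from (E2) and (E3).

Finally, $e_{(k-1)}$ comes from $A_{2k-2}$, so
$$f=f\,t_1\cdots t_{k-1}=f\,c_{2k-2}=e\,c_{2k-2}\,e_{(k-1)}=e_{(k)}.\qquad\square$$

We will use (2) in the form
$$g_{2i+1}g_{2i}e_{(k)}=g_{2i-1}g_{2i}e_{(k)},\qquad e_{(k)}g_{2i}g_{2i+1}=e_{(k)}g_{2i}g_{2i-1}\qquad(i<k). \tag{3}$$
The second identity is a rearrangement of $e_{(k)}t_i=e_{(k)}$. For the first, $t_ie_{(k)}=e_{(k)}$ says that $g_{2i+1}-g_{2i-1}$ kills $g_{2i}^{-1}e_{(k)}$. It also kills $e_{(k)}$, so it kills $g_{2i}e_{(k)}$.

**Lemma 3.** *We have $eA_ne\subseteq eB$ for $n\ge 2$, and $A_n=\sum_kH_ne_{(k)}H_n$ for all $n$.*

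*Proof.* Let $n\ge2$, and let $P$ be the subalgebra generated by the $g_i$ with $i\ne2$. The double coset of $w$ under $S_2\times S_{n-2}$ is determined by $|w\{1,2\}\cap\{1,2\}|$. The shortest representatives are $1$, $s_2$ and $s_2s_3s_1s_2$. Moreover, $q^2t-g_2g_3g_1g_2$ is a combination of $g_w$ with $\ell(w)\le3$, and such $w$ lie in the first two double cosets. So (F1) gives
$$H_n=P+Pg_2P+PtP.$$

The three products
$$e^2=\delta e,\qquad eg_2e=re,\qquad ete=e\phi(e)$$
lie in $eB=Be$. By (E2), $P$ commutes with $e$, and $eB$ is stable under multiplication by $P$ on both sides. Hence $eH_ne\subseteq eB$.

It follows that $(eB)H_ne=B\,eH_ne\subseteq eB$. So every product $eh_1eh_2\cdots h_me$ with $h_j\in H_n$ lies in $eB$. This proves
$$eA_ne\subseteq eB,\qquad A_n=H_n+H_n\,e\,\phi(A_{n-2})\,H_n.$$
The last assertion follows by induction on $n$, because $e$ commutes with $\phi(H_{n-2})\subseteq H_n$ and $e\phi(e_{(k)})=e_{(k+1)}$. $\square$

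## 3. Sorting

Fix $k$. To a pair $(u,w)$ of permutations attach its *length* $\ell(u)+\ell(w)$, its *diagram* $u\varepsilon_kw^{-1}$, and its *bracket*
$$[u,w]=g_ue_{(k)}g_{w^{-1}}.$$
The diagram has top arcs $\{u(2i-1),u(2i)\}$ and bottom arcs $\{w(2i-1),w(2i)\}$ for $i\le k$. For $j>2k$ it joins top vertex $u(j)$ to bottom vertex $w(j)$. Thus each diagram with $k$ top arcs comes from exactly one *sorted* pair, meaning one that satisfies:

- **(S1)** $x(2i-1)<x(2i)$ for $i\le k$ and $x=u,w$;
- **(S2)** $x(2)<x(4)<\dots<x(2k)$ for $x=u,w$;
- **(S3)** $u(2k+1)<\dots<u(n)$.

**Lemma 4.** *Each $g_d$ equals the bracket of the sorted pair of $d$. The $g_d$ span $A_n$.*

*Proof.* We use three kinds of moves $(u,w)\to(u',w')$, all preserving the diagram.

*Move 1: reverse an arc.* Suppose $u(2i-1)>u(2i)$ with $i\le k$. Put $u'=us_{2i-1}$ and $w'=w$. By (2), $[u,w]=q[u',w']$.

*Move 2: exchange two arcs.* Suppose $u(2i)>u(2i+2)>u(2i+1)$ with $i<k$. Moving the entry $u(2i)$ two places to the right removes two inversions, so $u=xs_{2i+1}s_{2i}$ with $\ell(u)=\ell(x)+2$. Put $u'=xs_{2i-1}s_{2i}$ and $w'=w$. Then $u'$ is $u$ with its $i$th and $(i+1)$st pairs of entries exchanged. By (3),
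$$[u,w]=(g_xg_{2i-1}g_{2i})\,e_{(k)}\,g_{w^{-1}}.$$

*Move 3: exchange two through edges.* Suppose $u(j)>u(j+1)$ with $j>2k$. Put $u'=us_j$ and $w'=ws_j$. Since $g_j$ commutes with $e_{(k)}$,
$$[u,w]=g_{u'}\,e_{(k)}\,(g_jg_{w^{-1}}).$$

Moves 1 and 2 apply equally to $w$, by the right-handed identities in (2) and (3). Every pair can be sorted in finitely many moves: achieve (S1) by Move 1, then (S2) by Move 2, then (S3) by Move 3.

Each move has one of two outcomes:

- **(i)** the length and the bracket are both unchanged;
- **(ii)** the length drops, and $[u,w]$ is a linear combination of brackets of shorter pairs.

Indeed, Move 1 gives (ii). Moves 2 and 3 give (i) if the word in parentheses is reduced, and otherwise they give (ii) by (F1).

By induction on length, every bracket is a combination of brackets of sorted pairs. By Lemma 3 these span $A_n$ as $k$ varies. If a pair has minimal length for its diagram, outcome (ii) never occurs while it is being sorted. Its bracket therefore equals that of the sorted pair. $\square$

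## 4. Linear independence

Fix $N\ge1$ and put $q=v^2$. Let $V=\mathbb Q(v)^N$, and write $|a_1\dots a_n\rangle$, with $1\le a_j\le N$, for the standard basis of $V^{\otimes n}$. On $V\otimes V$ define
$$G|ab\rangle=\begin{cases}v|ba\rangle&a<b,\\ q|aa\rangle&a=b,\\ v|ba\rangle+(q-1)|ab\rangle&a>b,\end{cases}\qquad \omega=\sum_{a=1}^Nv^{a-1}|aa\rangle,\qquad E=\omega\,\omega^{\mathsf T}.$$
Thus $E|aa\rangle=v^{a-1}\omega$, and $E|ab\rangle=0$ for $a\ne b$. Both $G$ and $E$ are symmetric matrices. Let $g_i$ act as $G$ on factors $i,i+1$, and let $e$ act as $E$ on factors $1,2$. Up to conventions, this is Molev's action.

**Lemma 5.** *These operators satisfy the relations of $A_n$ with $\delta=[N]$ and $r=q^N$.*

*Proof.* **Step 1: (H), (E1) and (E2).** Relation (H) is (F2). We have $\omega^{\mathsf T}\omega=[N]$ and $G\omega=q\omega$, and operators on disjoint factors commute. Finally,
$$eg_2(\omega\otimes|b\rangle)=\Big(q^b+(q-1)\sum_{a>b}q^{a-1}\Big)\,\omega\otimes|b\rangle=q^N\,\omega\otimes|b\rangle. \tag{4}$$
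These facts give (E1) and (E2).

It remains to prove (E3) on $V^{\otimes4}$. With $\Omega=\omega\otimes\omega$, it suffices to show that
$$t\,\Omega=\Omega=t^{\mathsf T}\Omega\qquad\text{and}\qquad ete=\Omega\,\Omega^{\mathsf T}.$$

**Step 2: $t$ and $t^{\mathsf T}$ fix $\Omega$.** For $a\ne b$, the coefficient of $|abab\rangle$ in $g_2\Omega$ is $v^{a+b-1}$, which is symmetric in $a$ and $b$. Hence $\Omega$ and $g_2\Omega$, and so also $g_2^{-1}\Omega$, are combinations of the vectors $|aabb\rangle$ and the vectors $|abab\rangle+|baba\rangle$ with $a<b$.

The operators $g_1$ and $g_3$ agree on all these vectors. Both multiply the first kind by $q$, and both send the second kind to
$$v|baab\rangle+v|abba\rangle+(q-1)|baba\rangle.$$
Therefore
$$g_3g_1^{-1}\ \text{ fixes }\ g_2\Omega\ \text{ and }\ g_2^{-1}\Omega. \tag{5}$$
It follows that $t=g_2(g_3g_1^{-1})g_2^{-1}$ and $t^{\mathsf T}=g_2^{-1}(g_3g_1^{-1})g_2$ fix $\Omega$.

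**Step 3: $ete=\Omega\,\Omega^{\mathsf T}$.** The image of $e$ is $\omega\otimes V^{\otimes2}$, so there is an operator $X$ on $V^{\otimes2}$ with
$$et(\omega\otimes y)=\omega\otimes Xy.$$
Then $ete=E\otimes X$, and we must show that $X=E$.

We test $X$ on a single vector, using two more tensor factors. In $V^{\otimes6}$ put $\Theta=\omega\otimes\omega\otimes\omega$ and $h=g_3g_4$. By (5) and the braid relations,
$$tg_4\Theta=g_2g_3g_4\,g_1^{-1}g_2^{-1}\Theta=g_2g_3g_4\,g_3^{-1}g_2^{-1}\Theta=h^{-1}g_2h\,\Theta.$$
Since $h$ does not touch the first two factors, (4) gives $etg_4\Theta=q^N\Theta$. But $g_4\Theta=\omega\otimes g_2\Omega$. Removing the first $\omega$ and using (4) again, we obtain
$$(X\otimes1)\,g_2\Omega=q^N\Omega=(E\otimes1)\,g_2\Omega.$$

Write $g_2\Omega=\sum_{a,b}y_{ab}\otimes|ab\rangle$. The last equation says that $Xy_{ab}=Ey_{ab}$ for all $a,b$. The $y_{ab}$ have coordinates in $\mathbb Z[v]$ and become $|ab\rangle$ at $v=1$, so they form a basis of $V^{\otimes2}$. Hence $X=E$. $\square$

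**Proof of (a) and (b).** There is a ring homomorphism $\pi:A_n\to D_n$ fixing $\delta$, with
$$q\mapsto1,\qquad g_i\mapsto s_i,\qquad e\mapsto\varepsilon_1.$$
The relations are immediate on diagrams, since $t$ becomes $(1\,3)(2\,4)$ and $ete$ becomes $\varepsilon_2$. The permutation $\pi(c_m)$ sends $j$ to $j+2$ for $j\le m$, so $\phi$ becomes the shift of diagrams by two places. Lemma 2 now gives $\pi(e_{(k)})=\varepsilon_k$. Hence $\pi(g_d)=d$.

Take $N\ge n$. The matrices of the $g_d$ on $V^{\otimes n}$ have entries in $\mathbb Z[v^{\pm1}]$. At $v=1$ the generators act as in Brauer's representation of $D_n$ [Br], so $g_d$ acts as Brauer's matrix of $d$. An entry of that matrix is indexed by a labelling of the $2n$ vertices by $1,\dots,N$. The entry is $1$ if the two ends of every edge of $d$ have equal labels, and $0$ otherwise.

Give the $n$ edges of $d$ distinct labels. The corresponding entry is $1$ for $d$ and $0$ for every other diagram. So the matrices of the $g_d$ are linearly independent at $v=1$, and therefore also over $\mathbb Q(v)$.

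Now suppose that $\sum_da_d(q,\delta)\,g_d=0$ in $A_n$. Then $a_d(q,[N])=0$ for every $N\ge n$. Each $a_d$ is thus a polynomial in $\delta$ over the domain $\mathbb Z[q^{\pm1}]$ with infinitely many roots, so $a_d=0$. Together with Lemma 4, this proves (a). Base change preserves both presentations and bases, which proves (b). $\square$

In particular, the $g_w$ are part of the basis, so $H_n$ is the Hecke algebra. Also, $A_{n-1}\to A_n$ is injective, because a sorted pair in $S_{n-1}$ remains sorted in $S_n$.

## 5. The generic structure

**Proof of (c).** The field $K=\mathbb Q(q,r)=\mathbb Q(q,\delta)$ is the fraction field of $R$. We first show by induction that $KA_n$ is split. This is clear for $n\le1$. Let $n\ge2$, let $M$ be a simple module, and let $p$ be the idempotent $e/\delta$.

If $pM=0$, then $M$ is a simple module for the Hecke algebra. It has only scalar endomorphisms by (F3).

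If $pM\ne0$, then $pM$ is a simple $p(KA_n)p$-module. By Lemmas 1 and 3, the map $x\mapsto p\,\phi(x)$ is a surjective algebra homomorphism $KA_{n-2}\to p(KA_n)p$. By induction, every endomorphism of $M$ acts as a scalar on $pM$. Since $pM$ generates $M$, it acts as a scalar on $M$.

Now let $\theta:R\to F=\mathbb Q(\delta)$ send $q$ to $1$ and fix $\delta$. By (a) and $\pi(g_d)=d$, the map $\pi$ induces isomorphisms $FA_n\cong FD_n$, compatible with the inclusions from $n-1$ to $n$. By (F3) and (F4), $KA_n$ is split semisimple, and its irreducible characters $\chi_{n,\lambda}$ specialise bijectively to those of $FD_n$. Evaluating them at $1$ shows that the matrix blocks have the same sizes.

Finally, write
$$\chi_{n,\lambda}\big|_{A_{n-1}}=\sum_\mu m_{\lambda\mu}\,\chi_{n-1,\mu},\qquad m_{\lambda\mu}\in\mathbb Z_{\ge0},$$
and apply $\theta$. The irreducible characters of $FD_{n-1}$ are linearly independent and $F$ has characteristic zero, so the $m_{\lambda\mu}$ are the restriction multiplicities of the Brauer algebra. This proves (c). $\square$

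For $|\lambda|=n$, the module $M_{n,\lambda}$ is the Hecke algebra Specht module of shape $\lambda$ with $e$ acting as zero, since that module has the required specialised character.
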